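\documentclass[11pt]{article}

\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs,float}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Inf}{\operatorname{Inf}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}

\title{The Nelson--Nguyen Conjecture via Commuting Projections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

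\begin{abstract}
An oblivious subspace embedding is a random matrix that, for each $d$-dimensional subspace, distorts all squared lengths in that subspace by at most a factor $1\pm\eps$, except with probability $\delta$. Nelson and Nguyen conjectured that one exists with
\[
    O\!\left(\frac{d+\log(1/\delta)}{\eps^2}\right)\ \text{rows}
    \qquad\text{and}\qquad
    O\!\left(\frac{\log(d/\delta)}{\eps}\right)\ \text{nonzeros per column}.
\]
Heidary, and independently Mai and Rao, recently proved this. We give a short, self-contained proof. We apply the sketch to a vector that is itself a low-degree function of the sketch, and split the result into two parts. Each part is bounded by expanding a square and exchanging two commuting projections. The proof and the text were produced by an AI model (Claude).
\end{abstract}

\section{Introduction}

Write $|x|$ for the Euclidean norm. A random $m\times n$ matrix $\Phi$ is an \emph{$(\eps,\delta,d)$-oblivious subspace embedding} (OSE) if, for each $d$-dimensional subspace $V\subseteq\R^n$, the event
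\begin{equation}\label{eq:ose}
    (1-\eps)|x|^2\le|\Phi x|^2\le(1+\eps)|x|^2
    \qquad\text{for all }x\in V
\end{equation}
has probability at least $1-\delta$. Algorithms for regression and low-rank approximation use such a matrix to shrink their input. The number of rows $m$ determines the size of the reduced problem, and the number $s$ of nonzeros per column determines the cost of forming it.

Nelson and Nguyen~\cite{NN13} conjectured the following tradeoff between the two parameters. It was established in 2026 by Heidary~\cite{Hei26} and by Mai and Rao~\cite{MR26}. The purpose of this paper is to give a simpler proof.

\begin{theorem}[Nelson--Nguyen Conjecture]\label{thm:main}
Let $n\ge d\ge2$, $0<\eps\le1$, and $0<\delta<1$. There is an $(\eps,\delta,d)$-OSE with $m$ rows and exactly $s$ nonzeros in each column, where
\[
    m=O\!\left(\frac{d+\log(1/\delta)}{\eps^2}\right),
    \qquad
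    s=O\!\left(\frac{\log(d/\delta)}{\eps}\right).
\]
More precisely, if $k$ is the least even integer with $k\ge\log_2(d/\delta)$, one can take $m\le73(d+k)/\eps^2$ and $s\le9k/\eps$.
\end{theorem}

As in both earlier proofs, the embedding is SparseStack, which consists of $s$ independent CountSketch layers with $B$ rows each. It is the block construction of Kane and Nelson~\cite{KN14}, and one of the two OSNAP distributions in~\cite{NN13}.

\paragraph{Technical overview.}
Let the columns of $U$ be an orthonormal basis of $V$, and put $E=U^\top\Phi^\top\Phi U-I_d$. To bound $\E\tr E^k$, it suffices to show that $\E|\Phi Uf|^2$ is close to $\E|f|^2$ whenever the random vector $f$ has degree at most $k$ as a function of the sketch.

The vector $\Phi Uf$ is a sum with one term for each column of each layer. We split each term into its average over that column and a centered remainder. The remainders add up to a vector whose mean square is $(1\pm k/s)\E|f|^2$. The averages add up to a vector whose mean square is at most $\frac{d+k}{m}\E|f|^2$. Both estimates rest on the fact that averaging operators for independent variables commute.

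\paragraph{Further related work.}
Clarkson and Woodruff~\cite{CW13} showed that one nonzero per column suffices when $m$ is polynomial in $d/\eps$. The bounds of Nelson and Nguyen~\cite{NN13} were within polylogarithmic factors of their conjecture, and they later proved that the conjectured number of rows is optimal~\cite{NN14}. Cohen~\cite{Coh16} attained the conjectured sparsity at the price of a logarithm in $m$. Chenakkod, Derezi\'nski, Dong, and Rudelson~\cite{CDDR24} attained the conjectured $m$ with polylogarithmic sparsity, and the first three of these authors then narrowed the remaining gap~\cite{CDD25,CDD26}. Table~\ref{tab:progress} lists some of these results. For one-sided guarantees, see Tropp~\cite{Tro26} and Beretta et al.~\cite{BBG26} on the smallest singular value, and Tikhomirov~\cite{Tik26} on the largest.

\begin{table}[H]
\centering
\caption{Some upper bounds for sparse OSEs at constant failure probability.}
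\label{tab:progress}
\smallskip
\small
\begin{tabular}{@{}llll@{}}
\toprule
Result & Rows $m$ & Sparsity $s$ & Method\\
\midrule
Nelson--Nguyen~\cite{NN13} & $O(d\log^8d/\eps^2)$ & $O(\log^3d/\eps)$ & Graph counting\\
Cohen~\cite{Coh16} & $O(d\log d/\eps^2)$ & $O(\log d/\eps)$ & Trace inequalities\\
Chenakkod et al.~\cite{CDDR24} & $O(d/\eps^2)$ & $O(\log^4d/\eps^6)$ & Gaussian universality\\
Heidary~\cite{Hei26} & $O(d/\eps^2)$ & $O(\log d/\eps)$ & Coupling and a tensor-product model\\
Mai--Rao~\cite{MR26} & $O(d/\eps^2)$ & $O(\log d/\eps)$ & Walk counting and concentration\\
This paper & $O(d/\eps^2)$ & $O(\log d/\eps)$ & Commuting projections\\
\bottomrule
\end{tabular}
\end{table}

\paragraph{Closest work.}
Mai and Rao~\cite{MR26} bound $\E\|E\|_{\op}$ by estimating Eulerian Gram sums and counting walks. They then obtain tail bounds from Bousquet's inequality, a polynomial Efron--Stein inequality, matrix Bernstein, and Rademacher contraction. None of these steps appears here.

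Our proof is closer to that of Heidary~\cite{Hei26}. The strategy of treating $E$ as a multiplication operator and bounding it on low-degree functions comes from that paper, and Proposition~\ref{prop:averaged} is the counterpart of its central estimate, which is additive in the dimension and the degree. Heidary first couples SparseStack to a matrix with independent three-valued entries. Each entry is then written as a sum of four raising and lowering operators, and the sixteen resulting products are sorted into families and bands and estimated. We work with SparseStack directly and split $\Phi U$, before squaring, into only two parts. This splitting and Proposition~\ref{prop:centered} are the new ingredients. They remove the coupling, the choice of basis, and the separate light, heavy, and mixed estimates. They also give smaller constants: those in~\cite{Hei26} are $306456$ for $m$ and $1356$ for $s$.

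Bandeira, Kunisky, Nizi\'c-Nikolac, Pesenti, and Wang~\cite{BKNPW26} develop the multiplication-operator method for Gaussian series. Lemma~\ref{lem:adjoint} is a discrete analogue of their commutation argument for creation and annihilation operators. The projections we use are those of the Hoeffding--Efron--Stein decomposition~\cite{Hoe48,ES81}. Exchanging two of them is the device behind the second-moment formula for the Skorokhod integral, whose product-space version is in Decreusefond and Halconruy~\cite{DH19}. Our proof does not invoke any result from these papers.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

Let $[n]=\{1,\dots,n\}$, and let $\|\cdot\|_{\op}$ denote the operator norm of a matrix. For random vectors $f,g$ of the same dimension, put
\[
    \langle f,g\rangle=\E[f^\top g],
    \qquad
    \|f\|^2=\E|f|^2 .
\]
Throughout, $U\in\R^{n\times d}$ is a fixed matrix with $U^\top U=I_d$ and rows $u_1^\top,\dots,u_n^\top$. Thus
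\begin{equation}\label{eq:parseval}
    \sum_{i=1}^n(u_i^\top x)^2=|x|^2\quad(x\in\R^d),
    \qquad
    \sum_{i=1}^n|u_i|^2=d .
\end{equation}
For an $\R^d$-valued $f$, we abbreviate $f_i=u_i^\top f$. This is the $i$th coordinate of $Uf$.

\subsection{SparseStack construction}

Fix positive integers $s,B$ and let $m=sB$. For each $\alpha=(\gamma,i)\in[s]\times[n]$, draw $X_\alpha=X_{\gamma i}$ independently and uniformly from $\{\pm e_1,\dots,\pm e_B\}\subset\R^B$. Layer $\gamma$ is the $B\times n$ matrix with columns $X_{\gamma1},\dots,X_{\gamma n}$. Let $S\in\R^{m\times n}$ be the vertical stack of the $s$ layers, and set $\Phi=s^{-1/2}S$. Each column of $\Phi$ has exactly $s$ nonzeros. Besides independence, the analysis uses only that
\begin{equation}\label{eq:X}
    |X_\alpha|=1,
    \qquad
    \E X_\alpha=0,
    \qquad
    \E X_\alpha X_\alpha^\top=\frac1B I_B .
\end{equation}

\subsection{Projections, degree, and influence}

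All functions below are scalar or vector functions of the variables $X_\alpha$. Let $P_\alpha$ average a function over $X_\alpha$ with the other variables held fixed, and let $Q_\alpha=I-P_\alpha$. These operators are orthogonal projections for $\langle\cdot,\cdot\rangle$. A factor that does not depend on $X_\alpha$ can be moved in and out of $P_\alpha$ and $Q_\alpha$. By independence, all the projections commute. Since they are also self-adjoint, we have the \emph{exchange identities}
\begin{equation}\label{eq:exchange}
    \langle P_\alpha f,P_{\alpha'}g\rangle=\langle P_{\alpha'}f,P_\alpha g\rangle,
    \qquad
    \langle Q_\alpha f,Q_{\alpha'}g\rangle=\langle Q_{\alpha'}f,Q_\alpha g\rangle .
\end{equation}

A function has \emph{degree at most $k$} if it is a sum of functions that each depend on at most $k$ of the variables $X_\alpha$. The \emph{total influence} of $f$ is
\[
    \Inf(f)=\sum_\alpha\|Q_\alpha f\|^2 .
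\]
We need two standard facts, whose short proofs are in Appendix~\ref{app:tools}.

\begin{lemma}[Influence and degree]\label{lem:degree}
If $f$ has degree at most $k$, then $\Inf(f)\le k\|f\|^2$.
\end{lemma}

\begin{lemma}[Bessel's inequality]\label{lem:bessel}
For every scalar function $\varphi$ and every $\alpha$,
\[
    \|P_\alpha(X_\alpha\varphi)\|^2\le\frac1B\|Q_\alpha\varphi\|^2 .
\]
\end{lemma}

\section{Proof overview}\label{sec:overview}

When $V$ is the column space of $U$, the event \eqref{eq:ose} says that $\|E\|_{\op}\le\eps$, where
\begin{equation}\label{eq:E}
    E=U^\top\Phi^\top\Phi U-I_d
    =\frac1s\sum_{\gamma=1}^s\sum_{i,j=1}^n(X_{\gamma i}^\top X_{\gamma j})\,u_iu_j^\top-I_d .
\end{equation}
Theorem~\ref{thm:main} follows from Markov's inequality and the next bound, which holds for all $s$ and $B$.

\begin{proposition}[Trace moments]\label{prop:moments}
For every even integer $k\ge2$,
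\[
    \E\tr E^k\le d\,\eta^k,
    \qquad\text{where}\qquad
    \eta=\frac ks+2\sqrt{1+\frac ks}\,\sqrt{\frac{d+k}{m}}+\frac{d+k}{m}.
\]
\end{proposition}

\subsection{Splitting the sketch}

Let $f$ be an $\R^d$-valued function. Layer $\gamma$ of the vector $SUf$ is $\sum_iX_{\gamma i}f_i$. Applying $I=Q_{\gamma i}+P_{\gamma i}$ to the $i$th term gives
\begin{equation}\label{eq:split}
    SUf=\cC f+\cA f,
\end{equation}
where the \emph{centered part} $\cC f$ and the \emph{averaged part} $\cA f$ are the $\R^m$-valued functions with layers
\[
    (\cC f)_\gamma=\sum_{i=1}^nQ_{\gamma i}(X_{\gamma i}f_i),
    \qquad
    (\cA f)_\gamma=\sum_{i=1}^nP_{\gamma i}(X_{\gamma i}f_i).
\]
If $f$ is constant, then $\cA f=0$ and $\|\cC f\|^2=s\|f\|^2$. The next two propositions say how far these equalities can fail at degree $k$.

\begin{proposition}[Centered part]\label{prop:centered}
If $f$ has degree at most $k$, then
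\[
    \bigl|\,\|\cC f\|^2-s\|f\|^2\bigr|\le k\|f\|^2 .
\]
\end{proposition}

\begin{proposition}[Averaged part]\label{prop:averaged}
If $f$ has degree at most $k$, then
\[
    \|\cA f\|^2\le\frac{d+k}{B}\,\|f\|^2 .
\]
\end{proposition}

The first proposition does not involve $d$ or $B$, and it accounts for the sparsity $s=O(k/\eps)$. After division by $s$, the second involves only $(d+k)/m$, and it accounts for the number of rows $m=O((d+k)/\eps^2)$.

\subsection{Proof organization}

Sections~\ref{sec:centered} and~\ref{sec:averaged} prove Propositions~\ref{prop:centered} and~\ref{prop:averaged}. Section~\ref{sec:moments} combines them to prove Proposition~\ref{prop:moments}, and Section~\ref{sec:main} sets the parameters.

\section{Controlling the centered part}\label{sec:centered}

\begin{proof}[Proof of Proposition~\ref{prop:centered}]
Fix a layer $\gamma$, and write $X_i,P_i,Q_i$ for $X_{\gamma i},P_{\gamma i},Q_{\gamma i}$. Then
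\[
    \|(\cC f)_\gamma\|^2=\sum_{i,j}\bigl\langle Q_i(X_if_i),\,Q_j(X_jf_j)\bigr\rangle .
\]

\emph{Terms with $i=j$.} Since $|X_i|=1$, Pythagoras' theorem gives
\[
    \|Q_i(X_if_i)\|^2=\|f_i\|^2-\|P_i(X_if_i)\|^2 .
\]
By Lemma~\ref{lem:bessel}, this differs from $\|f_i\|^2$ by at most $\|Q_if_i\|^2$.

\emph{Terms with $i\ne j$.} Exchange the projections using \eqref{eq:exchange}. Then move $X_i$ out of $Q_j$ and $X_j$ out of $Q_i$:
\[
    \bigl\langle Q_i(X_if_i),\,Q_j(X_jf_j)\bigr\rangle
    =\bigl\langle Q_j(X_if_i),\,Q_i(X_jf_j)\bigr\rangle
    =\bigl\langle X_i\,Q_jf_i,\;X_j\,Q_if_j\bigr\rangle .
\]
As $X_i$ and $X_j$ are unit vectors, the absolute value is at most $\frac12\bigl(\|Q_jf_i\|^2+\|Q_if_j\|^2\bigr)$.

By \eqref{eq:parseval}, we have $\sum_i\|f_i\|^2=\|f\|^2$. Since $Q_jf_i=u_i^\top Q_jf$, we also have $\sum_i\|Q_jf_i\|^2=\|Q_jf\|^2$. Adding all the terms therefore gives
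\[
    \bigl|\,\|(\cC f)_\gamma\|^2-\|f\|^2\bigr|
    \le\sum_{i,j}\|Q_jf_i\|^2
    =\sum_j\|Q_{\gamma j}f\|^2 .
\]
The sum of the right side over the $s$ layers is $\Inf(f)$, which is at most $k\|f\|^2$ by Lemma~\ref{lem:degree}.
\end{proof}

\section{Controlling the averaged part}\label{sec:averaged}

We bound $\cA$ through its adjoint. Let $r\in[m]$ be a row of $S$ lying in layer $\gamma$. The entry $S_{ri}$ is a coordinate of $X_{\gamma i}$, and we write $P_{ri}$ for $P_{\gamma i}$. For a scalar function $\varphi$, define
\[
    \partial_{ri}\varphi=P_{ri}(S_{ri}\varphi).
\]
The functions $\partial_{ri}\varphi$, for $r$ in layer $\gamma$, are the coordinates of $P_{\gamma i}(X_{\gamma i}\varphi)$. Summing Lemma~\ref{lem:bessel} over $\alpha$ thus gives
\begin{equation}\label{eq:gradient}
    \sum_{r,i}\|\partial_{ri}\varphi\|^2\le\frac1B\Inf(\varphi).
\end{equation}
Row $r$ of $\cA f$ is $\sum_iP_{ri}(S_{ri}\,u_i^\top f)$. Hence the adjoint of $\cA$ sends an $\R^m$-valued function $g=(g_r)_{r\in[m]}$ to
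\[
    \cA^*g=\sum_{r,i}u_i\,S_{ri}\,P_{ri}g_r .
\]

\begin{lemma}[Adjoint bound]\label{lem:adjoint}
For every $\R^m$-valued function $g$,
\[
    \|\cA^*g\|^2\le\frac{d\|g\|^2+\Inf(g)}{B}.
\]
\end{lemma}

\begin{proof}
Expand the square:
\begin{equation}\label{eq:adjoint-square}
    \|\cA^*g\|^2=\sum_{r,t\in[m]}\ \sum_{i,j\in[n]}(u_i^\top u_j)\,
    \E\bigl[S_{ri}S_{tj}\,(P_{ri}g_r)(P_{tj}g_t)\bigr].
\end{equation}
The entries $S_{ri}$ and $S_{tj}$ come from the same variable $X_\alpha$ exactly when $i=j$ and the rows $r,t$ share a layer.

\emph{Terms from the same variable.} Neither $P_{ri}g_r$ nor $P_{tj}g_t$ depends on that variable. By \eqref{eq:X}, the expectation in \eqref{eq:adjoint-square} equals $\one\{r=t\}\,\|P_{ri}g_r\|^2/B$. These terms add up to at most
\[
    \frac1B\sum_{r,i}|u_i|^2\|g_r\|^2=\frac dB\|g\|^2 .
\]

\emph{Terms from different variables.} Move $S_{tj}$ inside $P_{ri}$ and $S_{ri}$ inside $P_{tj}$, and then apply \eqref{eq:exchange}. The expectation in \eqref{eq:adjoint-square} becomes
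\[
    \bigl\langle P_{ri}(S_{tj}g_r),\,P_{tj}(S_{ri}g_t)\bigr\rangle
    =\bigl\langle P_{tj}(S_{tj}g_r),\,P_{ri}(S_{ri}g_t)\bigr\rangle
    =\langle\partial_{tj}g_r,\,\partial_{ri}g_t\rangle .
\]
For fixed $r$ and $t$, these terms therefore add up to $\E[x^\top Wy]$, where
\[
    x=(\partial_{ri}g_t)_{i\in[n]},
    \qquad
    y=(\partial_{tj}g_r)_{j\in[n]},
    \qquad
    W=\begin{cases}
        UU^\top-\diag(UU^\top)&\text{if $r,t$ share a layer},\\
        UU^\top&\text{otherwise}.
    \end{cases}
\]
Both $UU^\top$ and its diagonal part lie between $0$ and $I_n$ in the semidefinite order. So $\|W\|_{\op}\le1$ in either case, and $x^\top Wy\le\frac12(|x|^2+|y|^2)$. On summing over $r$ and $t$, the two halves contribute equally. By \eqref{eq:gradient}, the total is at most
\[
    \sum_t\sum_{r,i}\|\partial_{ri}g_t\|^2\le\frac1B\sum_t\Inf(g_t)=\frac1B\Inf(g).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:averaged}]
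If a scalar function $\varphi$ depends only on a certain set of variables, then so does $P_\alpha(X_\alpha\varphi)$, because $X_\alpha$ is averaged out. Hence $g=\cA f$ has degree at most $k$. Lemmas~\ref{lem:adjoint} and~\ref{lem:degree} now give
\[
    \|g\|^2=\langle f,\cA^*g\rangle\le\|f\|\,\sqrt{\frac{d+k}{B}}\,\|g\|.\qedhere
\]
\end{proof}

\section{Closing the moment bound}\label{sec:moments}

\begin{proof}[Proof of Proposition~\ref{prop:moments}]
Let $f$ have degree at most $k$, with $\|f\|=1$. By \eqref{eq:split},
\[
    s\langle f,Ef\rangle=\|SUf\|^2-s
    =\bigl(\|\cC f\|^2-s\bigr)+2\langle\cC f,\cA f\rangle+\|\cA f\|^2 .
\]
Propositions~\ref{prop:centered} and~\ref{prop:averaged} and the Cauchy--Schwarz inequality show that
\[
    s\,|\langle f,Ef\rangle|\le k+2\sqrt{s+k}\,\sqrt{\frac{d+k}{B}}+\frac{d+k}{B}=s\eta .
\]
The functions of degree at most $k$ form a vector space, and $E$ is symmetric. By polarization,
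\begin{equation}\label{eq:bilinear}
    |\langle g,Ef\rangle|\le\eta\,\|f\|\,\|g\|
    \qquad\text{for all $f,g$ of degree at most $k$.}
\end{equation}

Fix a deterministic unit vector $v\in\R^d$. The entries of $E$ have degree at most $2$ by \eqref{eq:E}, so $E^\ell v$ has degree at most $2\ell$. For $1\le\ell\le k/2$, we may thus apply \eqref{eq:bilinear} with $f=E^{\ell-1}v$ and $g=E^\ell v$. This gives $\|E^\ell v\|\le\eta\|E^{\ell-1}v\|$, and hence $\|E^{k/2}v\|\le\eta^{k/2}$. Summing over the standard basis of $\R^d$,
\[
    \E\tr E^k=\sum_{a=1}^d\|E^{k/2}e_a\|^2\le d\,\eta^k.\qedhere
\]
\end{proof}

\section{Proof of the main theorem}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
With $k$ as in the statement, let $\Phi$ be SparseStack with
\[
    s=\left\lceil\frac{8k}{\eps}\right\rceil,
    \qquad
    B=\left\lceil\frac{64(d+k)}{\eps^2s}\right\rceil .
\]
These choices do not depend on the subspace. They satisfy $s\le9k/\eps$ and
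\[
    \frac{64(d+k)}{\eps^2}\le m\le\frac{64(d+k)}{\eps^2}+s\le\frac{73(d+k)}{\eps^2}.
\]
Since $d\ge2$ and $k<\log_2(d/\delta)+2$, we have $k\le3\log_2(d/\delta)$ and $d+k\le3d+\log_2(1/\delta)$. So $m$ and $s$ have the required orders.

Both $k/s$ and $\sqrt{(d+k)/m}$ are at most $\eps/8$. Therefore
\[
    \eta\le\frac\eps8+\frac\eps4\sqrt{\frac98}+\frac{\eps}{64}<\frac\eps2 .
\]
Let the columns of $U$ be an orthonormal basis of the given subspace $V$. As $k$ is even, $\|E\|_{\op}^k\le\tr E^k$. Markov's inequality and Proposition~\ref{prop:moments} yield
\[
    \Pp\{\|E\|_{\op}>\eps\}\le\frac{\E\tr E^k}{\eps^k}\le d\,2^{-k}\le\delta.\qedhere
\]
\end{proof}

\begin{remark}
By \eqref{eq:E}, the function $\tr E^k$ has degree at most $2k$. Its expectation is thus unchanged if the uniform variables $X_\alpha$ are only $2k$-wise independent. As usual for trace-moment arguments~\cite{NN13}, the theorem therefore holds with $O(\log(d/\delta))$-wise independence.
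\end{remark}

\appendix

\section{Standard probability tools}\label{app:tools}

Lemma~\ref{lem:degree} is textbook material; see~\cite[Chapter~8]{OD14}.

\begin{proof}[Proof of Lemma~\ref{lem:degree}]
For $T\subseteq[s]\times[n]$, let $\Pi_T=\prod_{\alpha\in T}Q_\alpha\prod_{\alpha\notin T}P_\alpha$. These are mutually orthogonal projections that sum to the identity, and $Q_\alpha\Pi_T=\one\{\alpha\in T\}\Pi_T$. Hence
\[
    \|f\|^2=\sum_T\|\Pi_Tf\|^2,
    \qquad
    \Inf(f)=\sum_T|T|\,\|\Pi_Tf\|^2 .
\]
Suppose $|T|>k$. A function of at most $k$ variables is annihilated by $Q_\alpha$ for some $\alpha\in T$, and so by $\Pi_T$. By linearity, $\Pi_Tf=0$. Thus only sets with $|T|\le k$ contribute to the sums.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:bessel}]
Since $\E X_\alpha=0$, we have $P_\alpha(X_\alpha\varphi)=P_\alpha(X_\alpha Q_\alpha\varphi)$. Fix all variables other than $X_\alpha$. By \eqref{eq:X}, the $B$ coordinates of $\sqrt B\,X_\alpha$ are orthonormal functions of $X_\alpha$. Bessel's inequality for this system gives
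\[
    B\,\bigl|P_\alpha(X_\alpha Q_\alpha\varphi)\bigr|^2\le P_\alpha\bigl((Q_\alpha\varphi)^2\bigr).
\]
Now average over the remaining variables.
\end{proof}

\end{document}
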